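\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\D}{\partial}
\newcommand{\Id}{{\rm Id}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{{\bf Dispersive Stabilization without Symmetrizers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'etivier and Rauch proved that a nonscalar dispersive term can restore local
existence and uniqueness in $H^s$, $s>1+\frac d2$, to a quasilinear first order
system which is not hyperbolic. We give an elementary proof of their theorem.
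One integration by parts in time replaces the paradifferential symmetrizer.
No smoothness is required of the eigenvalues or eigenprojectors of the
dispersion.
\end{abstract}

\section{Introduction}

Models of laser-plasma interaction \cite{CC} lead to Schr\"odinger equations
coupled through first order terms,
\begin{equation}\label{model}
\D_t u_j+i\lambda_j\Delta_x u_j+\sum_{k=1}^N b_{j,k}(u,\D_x)u_k=0,
\qquad 1\le j\le N,\quad x\in\RR^d .
\end{equation}
When the coupling is not symmetric, the energy identity loses a derivative, and
the system obtained by deleting the Laplacians may be ill posed. M\'etivier and
Rauch \cite{MR} showed that differences between the real numbers $\lambda_j$ can
make up for this loss, an effect they named \emph{dispersive stabilization}.
Their first example already displays the estimate on which our proof is based.

\begin{exam}\label{ex1}
In one space dimension, let
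$$
\D_tu_1+i\D_x^2u_1+\D_xu_2=0,\qquad \D_tu_2-i\D_x^2u_2-\D_xu_1=0 .
$$
Fix a frequency $\xi\neq0$ and put $e=|\hat u_1|^2+|\hat u_2|^2$ and
$q=\hat u_1\overline{\hat u_2}$. Then $|q|\le e/2$ and
$$
\D_te\ =\ -4\xi\,\im q\ =\ \frac2\xi\,\D_t\re q .
$$
Integrate the first expression when $|\xi|\le T^{-1/2}$ and the second
otherwise. In both cases,
$$
|e(T)-e(0)|\ \le\ 2\sqrt T\,\sup_{[0,T]}e .
$$
So the energy changes little in a short time, uniformly in $\xi$, although its
derivative has no uniform bound.
\end{exam}

For \eqref{model} the result reads as follows. The general statement is in
Section~\ref{sec2}.

\begin{theo}[\cite{MR}]\label{thmodel}
Let the $\lambda_j$ be real and distinct. Let the $b_{j,k}(u,\D_x)$ be
homogeneous first order operators with smooth coefficients, real when $j=k$.
For initial data in $H^s(\RR^d)$, $s>1+\frac d2$, the system \eqref{model} has a
unique local solution which is continuous in time with values in $H^s$.
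\end{theo}

The proof in \cite{MR}, for which see also \cite[Chapter 8]{Me}, constructs a
positive symmetrizer with Bony's calculus. It uses paralinearization, the
calculus of products and adjoints, and an extension to symbols whose time
derivative lies in a Besov space of negative order. A linear existence theorem
is then obtained by mollification, and the nonlinear solution by iteration.

We keep the algebraic cancellation of \cite{MR} and replace the analysis, using
two observations. First, the antisymmetric part of the coupling takes its values
in a \emph{finite dimensional} space of symbols. It is therefore a finite sum of
terms $b\,M(D)$, where $b$ is a scalar function and $M$ is the commutator of the
dispersion with a Fourier multiplier of order $-1$. For such terms, Leibniz' rule
and the usual Sobolev inequalities do the work of the symbolic calculus. Second,
the contribution of $b\,M(D)$ to the \emph{unmodified} energy is $O(\sqrt T)$,
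as in Example~\ref{ex1}. This one inequality, Proposition~\ref{key}, is applied
directly to the truncated nonlinear equation. It gives the uniform bound,
convergence, uniqueness and continuity in time. There is no positivity to check,
no linear Cauchy problem to solve, and no iteration.

Integration by parts in time is a version of the normal form method of Shatah
\cite{Sh}. Its use together with a splitting into low and high frequencies is
familiar from the work of Babin, Ilyin and Titi \cite{BIT} on the KdV equation.
Cacciafesta, Strani and Texier \cite{CST} use a Fourier multiplier normal form
and integrations by parts in time for a one dimensional example of dispersive
stabilization. For the quadratic system of Colin and Colin there are energy
methods based on differentiating the equations \cite{CC} and on explicit
modified energies \cite{HKO,Ak}. For that system Akase \cite{Ak} goes below
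$1+\frac d2$ with the help of bilinear Strichartz estimates. Highly oscillating
or concentrating data for \eqref{model} are treated by Nash--Moser methods in
\cite{TZ,ES,BH}. Our passage to the limit follows the standard pattern for
symmetric hyperbolic systems \cite[Chapter 2]{Ma}. The classical Sobolev
inequalities that we need are proved in Section~\ref{sec5}, so that the paper is
self-contained.

\section{Statement of the theorem}\label{sec2}

For $u$ with values in $\CC^N$, we study
\begin{equation}\label{eq}
\D_tu+iA(\D_x)u+B(t,x,u,\D_x)u=0,\qquad u|_{t=0}=h,
\end{equation}
where
$$
A(\D_x)=\sum_{j,k=1}^dA_{j,k}\D_j\D_k,\qquad
B(t,x,u,\D_x)=\sum_{j=1}^dB_j(t,x,u)\D_j .
$$
Call a function on $[0,T_0]\times\RR^d\times\CC^N$ \emph{admissible} if it is
$C^\infty$ in $(t,x,\re u,\im u)$ and each of its derivatives, including the
function itself, is bounded when $u$ is bounded. The matrices $A_{j,k}$ are
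constant and the $B_j$ are admissible. The symbols $A(\xi)$ and $B(t,x,u,\xi)$
are obtained by substituting $\xi_j$ for $\D_j$. For matrices,
$\re B=\frac12(B+B^*)$ and $\im B=\frac1{2i}(B-B^*)$.

\begin{ass}\label{ass}
The matrices $A(\xi)$ are self-adjoint. For each $(t,x,u)$ there is a bounded
measurable matrix function $V$ on the unit sphere such that
\begin{equation}\label{hom}
\im B(t,x,u,\xi)=[A(\xi),V(\xi)],\qquad |\xi|=1 .
\end{equation}
\end{ass}

Nothing is assumed about the dependence of $V$ on $(t,x,u)$.

\begin{rem}\label{remMR}
Assumptions 2.1 and 2.2 of \cite{MR} require a smooth spectral decomposition
$A(\xi)=\sum\lambda_p(\xi)\Pi_p(\xi)$ of the self-adjoint matrix $A(\xi)$ for
$\xi\ne0$, and smooth matrices $V_{p,q}(t,x,u,\xi)$ with
$$
\Pi_p(\im B)\Pi_q=(\lambda_p-\lambda_q)V_{p,q} .
$$
They imply Assumption~\ref{ass}. Indeed $V=\sum_{p,q}\Pi_pV_{p,q}\Pi_q$ is
continuous on the sphere, and
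$$
[A,V]=\sum_{p,q}(\lambda_p-\lambda_q)\Pi_pV_{p,q}\Pi_q
=\sum_{p,q}\Pi_p(\im B)\Pi_q=\im B .
$$
The next theorem therefore contains the main result of that paper,
\cite[Theorem 2.5]{MR}.
\end{rem}

\begin{theo}\label{main}
Let Assumption~\ref{ass} hold and let $s>1+\frac d2$ be real. For every
$h\in H^s(\RR^d)$ there is $T>0$ such that \eqref{eq} has exactly one solution in
$C^0([0,T];H^s(\RR^d))$. The same $T$ serves for all $h$ in a bounded subset of
$H^s$.
\end{theo}

Theorem~\ref{thmodel} is the case in which $V$ has zero diagonal and off-diagonal
entries $(\im B)_{j,k}/(\lambda_j-\lambda_k)$.

\begin{exam}
Assumption~\ref{ass} allows conical crossings, which are excluded in \cite{MR}.
With $d=3$ and $z=\xi_1+i\xi_2$, equation \eqref{hom} holds for
$$
A=\begin{pmatrix}|z|^2&\xi_3\bar z\\ \xi_3z&-|z|^2\end{pmatrix},\qquad
B=\begin{pmatrix}0&-\bar z\\ z&0\end{pmatrix},\qquad
V=\frac1{2i}\begin{pmatrix}\xi_3&-\bar z\\ -z&-\xi_3\end{pmatrix}.
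$$
The eigenvalues of $A$ are $\pm|z||\xi|$ and those of $B$ are $\pm i|z|$.
\end{exam}

As in \cite{MR}, terms in $\bar u$ are handled by doubling the system. Let
$G(t,x,u,\D_x)=\sum G_j\D_j$ have admissible coefficients.

\begin{theo}\label{thbar}
Suppose that Assumption~\ref{ass} holds and that, for each $(t,x,u)$, there is a
bounded measurable $Z$ on the unit sphere with $G-{}^tG=AZ+Z\bar A$. Then the
conclusion of Theorem~\ref{main} holds for
$\D_tu+iA(\D_x)u+Bu+G\bar u=0$.
\end{theo}

\begin{proof}
Consider the system \eqref{eq} for a pair $(u,v)$ with data $(h,\bar h)$ and
symbols
$$
\mathcal A=\begin{pmatrix}A&0\\0&-\bar A\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}B&G\\ \bar G&\bar B\end{pmatrix},
$$
the coefficients being evaluated at $\frac12(u+\bar v)$. It satisfies \eqref{hom}
with the matrix
$\left(\begin{smallmatrix}V&-iZ/2\\ i\bar Z/2&\bar V\end{smallmatrix}\right)$.
The problem is invariant under $(u,v)\mapsto(\bar v,\bar u)$, so its unique
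solution has $v=\bar u$. Conversely, a solution $u$ of the original equation
gives the solution $(u,\bar u)$ of the doubled one.
\end{proof}

When $\bar A=A$, as in the doubled system of \cite{MR}, the condition
$\Pi_p(G-{}^tG)\Pi_q=(\lambda_p+\lambda_q)W_{p,q}$ of
\cite[Theorem 2.8]{MR} gives $Z=\sum\Pi_pW_{p,q}\Pi_q$.

\section{The basic $L^2$ estimate}\label{sec3}

Fix $s>1+\frac d2$, and note that $s>\frac32$. We write $\|\cdot\|_r$ for the
norm of $H^r$ and $(\cdot\,,\cdot)$ for the $L^2$ scalar product. Set $D=-i\D_x$
and $\Lambda=(1-\Delta_x)^{1/2}$, and let $P_R$ be the Fourier multiplier by the
indicator function of $\{|\xi|\le R\}$. Abbreviate
$$
L=\D_t+iA(\D_x)=\D_t-iA(D),\qquad B_a=B(t,x,a(t,x),\D_x).
$$
Since $A(D)$ is symmetric,
\begin{equation}\label{green}
\frac d{dt}(f,g)=(Lf,g)+(f,Lg).
\end{equation}
The letter $C$ denotes constants which may depend on $s$, on the system and on a
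bound $K$, but not on $T$ or on a frequency cutoff.

We use the following classical inequalities, proved in Section~\ref{sec5}. If $F$
is admissible, $\|a\|_s\le K$ and $b=F(t,x,a)$, then
$\|b\|_{W^{1,\infty}}\le C$ and
\begin{align}
\|bf\|_r+\|(\nabla b)f\|_r&\le C\|f\|_r, &&|r|\le s-1,\label{mult}\\
\|[\Lambda^r,b]f\|_0&\le C\|f\|_{r-1}, &&r=s\ \text{ or }\ r=-\tfrac12,
\label{comm}\\
\|gf\|_{-1/2}&\le C\|g\|_{s-2}\|f\|_{1/2}.\label{prod}
\end{align}
The first of these also holds in the form $\|bf\|_r\le C\|f\|_r$ for $|r|\le s$.

\begin{prop}\label{key}
Let $0<T\le\min(1,T_0)$, and let $a\in C^1([0,T];H^\infty)$ satisfy
$\|a(t)\|_s+\|\D_ta(t)\|_{s-2}\le K$. Then for all
$v\in C^0([0,T];H^1)\cap C^1([0,T];H^{-1})$,
\begin{equation}\label{keyest}
\Big|\re\int_0^T(B_av,v)\,dt\Big|\ \le\
C\sqrt T\,\sup_{[0,T]}\big(\|v\|_0^2+\|Lv\|_{-1}^2\big).
\end{equation}
\end{prop}

\begin{lem}[Separation of variables]\label{sep}
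There is a finite decomposition
$$
\im B(t,x,u,\xi)=\sum_mF_m(t,x,u)M_m(\xi),\qquad M_m(\xi)=[A(\xi),V_m(\xi)],
$$
in which the $F_m$ are admissible scalar functions, the $M_m$ are linear in
$\xi$, and the $V_m$ are measurable with $|V_m(\xi)|\le C/|\xi|$.
\end{lem}

\begin{proof}
As $(t,x,u)$ varies, the linear maps $\xi\mapsto\im B(t,x,u,\xi)$ span a finite
dimensional real vector space. Choose a basis $M_m$ from among these maps. The
coordinates $F_m$ are fixed linear functions of $(\im B_1,\dots,\im B_d)$, hence
admissible. Assumption~\ref{ass} provides $V_m$ on the sphere. Extend it to be
homogeneous of degree $-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
{\bf a)} The operators $P_n$ commute with $L$ and do not increase norms, and
$P_nv\to v$ in $C^0([0,T];H^1)$. So we may assume that
$v\in C^1([0,T];H^\infty)$. By the lemma,
$$
B_a=\sum_jS_j\D_j-\sum_mb_mM_m(D),\qquad
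S_j=\re B_j(t,x,a),\quad b_m=F_m(t,x,a).
$$
The first sum contributes $O(T)\sup\|v\|_0^2$, because
$2\re(S_j\D_jv,v)=-((\D_jS_j)v,v)$. It remains to treat one term $b\,M(D)$, with
$M=[A,V]$.

{\bf b)} Put $R=T^{-1/2}\ge1$ and
$$
W=V(D)(\Id-P_R),\qquad \tilde b=\Lambda^{-1/2}\,b\,\Lambda^{1/2},\qquad
Q=\tilde b\,W .
$$
The multiplier $W$ maps $H^r$ to $H^{r+1}$ with norm at most $C$, and has norm at
most $C/R$ on $L^2$. By \eqref{mult} with $r=\mp\frac12$, the operator $\tilde b$
is bounded on $L^2$ and on $H^1$. Hence
\begin{equation}\label{Q}
\|Qf\|_0\le CR^{-1}\|f\|_0,\qquad \|Qf\|_1\le C\|f\|_0,\qquad
\|Qf\|_0\le C\|f\|_{-1}.
\end{equation}
Now $L$ commutes with $\Lambda$, and $i[L,W]=M(D)(\Id-P_R)$. Expanding
$[L,Q]=\tilde b\,[L,W]+[L,\tilde b]\,W$ gives
\begin{equation}\label{ident}
b\,M(D)\ =\ i[L,Q]+b\,M(D)P_R+E,
\end{equation}
where
$$
E=(b-\tilde b)M(D)(\Id-P_R)-i\Lambda^{-1/2}[L,b]\Lambda^{1/2}W .
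$$

{\bf c)} We claim that $\|Ef\|_0\le C\|f\|_0$. By \eqref{comm},
$\tilde b-b=[\Lambda^{-1/2},b]\Lambda^{1/2}$ maps $H^{-1}$ to $L^2$, which
handles the first term. For the second it suffices that $[L,b]$ map $H^{1/2}$ to
$H^{-1/2}$. Since $b$ is scalar, it commutes with the $A_{j,k}$, and
$$
[L,b]f=(\D_tb)f+i\sum_{j,k}A_{j,k}\Big(\D_j\big((\D_kb)f\big)+(\D_jb)\D_kf\Big).
$$
The sum is estimated by \eqref{mult} with $r=\pm\frac12$. Finally
$\D_tb=F_t(t,x,a)+F_u(t,x,a)\D_ta$, where $F_u$ is the differential in
$(\re u,\im u)$. Both $F_t$ and $F_u$ are admissible, so \eqref{mult} and
\eqref{prod} give
$$
\|(\D_tb)f\|_{-1/2}\le C\big(1+\|\D_ta\|_{s-2}\big)\|f\|_{1/2}.
$$

{\bf d)} By \eqref{green},
$$
\int_0^T([L,Q]v,v)\,dt=\Big[(Qv,v)\Big]_0^T
-\int_0^T\big((Qv,Lv)+(QLv,v)\big)\,dt .
$$
By \eqref{Q}, the boundary term is at most $CR^{-1}\sup\|v\|_0^2$ and the last
integrand is at most $C\|v\|_0\|Lv\|_{-1}$. The operator $b\,M(D)P_R$ has norm at
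most $CR$ on $L^2$. Thus \eqref{ident} yields
$$
\Big|\int_0^T(b\,M(D)v,v)\,dt\Big|\le
C\big(R^{-1}+TR+T\big)\sup_{[0,T]}\big(\|v\|_0^2+\|Lv\|_{-1}^2\big),
$$
and $R^{-1}+TR+T\le3\sqrt T$.
\end{proof}

\begin{rem}
The conjugation by $\Lambda^{1/2}$ serves only to reach $\frac32<s<2$ in
dimension one. When $s\ge2$ one can take $\tilde b=b$, since then
$H^{s-2}\cdot H^1\subset L^2$ by Lemma~\ref{lprod}.
\end{rem}

\section{Sobolev bounds and nonlinear existence}\label{sec4}

For $n\ge1$, truncate the nonlinear problem:
\begin{equation}\label{gal}
Lu_n+P_nB_{u_n}u_n=0,\qquad u_n(0)=P_nh .
\end{equation}
This is an ordinary differential equation in the Hilbert space $P_nL^2$, on which
all Sobolev norms are equivalent. Its vector field is continuous, and is bounded
and Lipschitz in $u_n$ on bounded sets. So it has a $C^1$ solution, which
continues as long as it stays bounded and $t\le T_0$.

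By a \emph{bounded solution} we mean a solution $u\in C^0([0,T];L^2)$ of
\eqref{eq} with $\sup_t\|u(t)\|_s<\infty$. Such a function is weakly continuous in
$H^s$ and, by interpolation, continuous in $H^r$ for every $r<s$. The equation
then shows that $u\in C^1([0,T];H^{-1})$.

\begin{prop}\label{unif}
For each $K>0$ there are $C$ and $\tau\in(0,1]$ such that the following hold
whenever $\|h\|_s\le K/2$ and $T\le\min(\tau,T_0)$.

i) The solutions $u_n$ exist on $[0,T]$ and satisfy
\begin{equation}\label{high}
\|u_n(t)\|_s^2\ \le\ \|h\|_s^2+C\sqrt t\ \le\ K^2 .
\end{equation}

ii) Let $u$ be either $u_m$ with $m\ge n$, or a bounded solution of \eqref{eq} on
$[0,T]$ with $\|u(t)\|_s\le K$. Then
\begin{equation}\label{low}
\sup_{[0,T]}\|u_n-u\|_0\le Cn^{1-s}.
\end{equation}
\end{prop}

\begin{proof}
i) Work on an interval $[0,t]$, $t\le1$, on which $\|u_n\|_s\le K$. By
\eqref{mult} and the equation,
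\begin{equation}\label{rough}
\|B_{u_n}u_n\|_{s-1}+\|Lu_n\|_{s-1}+\|\D_tu_n\|_{s-2}\le C .
\end{equation}
So Proposition~\ref{key} applies with $a=u_n$. The function $v=\Lambda^su_n$
satisfies $P_nv=v$ and $\|v\|_0+\|Lv\|_{-1}\le C$. By \eqref{green},
$$
\frac d{dt}\|v\|_0^2=-2\re(B_{u_n}v,v)-2\re\big([\Lambda^s,B_{u_n}]u_n,v\big).
$$
The last term is bounded, by \eqref{comm}. Integrating and using \eqref{keyest}
gives the first inequality in \eqref{high}. Choose $\tau$ with
$C\sqrt\tau\le K^2/2$. Then $\|u_n\|_s^2\le\frac34K^2$, so the norm cannot reach
$K$ on $[0,T]$, and $u_n$ exists on that whole interval.

ii) Write $Lu_n+B_{u_n}u_n=r_n$, where $r_n=(\Id-P_n)B_{u_n}u_n$. By
\eqref{rough}, $\|r_n\|_0\le Cn^{1-s}$. Likewise $Lu+B_uu=r$, with $r=r_m$ or
$r=0$. The difference $w=u_n-u$ solves
$$
Lw+B_{u_n}w=f,\qquad f=(B_u-B_{u_n})u+r_n-r .
$$
Let $X=\sup_{[0,T]}\|w\|_0$. Since $u_n$, $u$ and $\nabla u$ are bounded
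pointwise by $C$, we have $\|f\|_0\le C(X+n^{1-s})$. As multiplication by
$B_j(t,x,u_n)$ is bounded on $H^{-1}$, also $\|Lw\|_{-1}\le C(X+n^{1-s})$.
Moreover $\|w(0)\|_0\le Kn^{-s}$. Integrate
$$
\frac d{dt}\|w\|_0^2=-2\re(B_{u_n}w,w)+2\re(f,w)
$$
over $[0,t]$, use \eqref{keyest}, and take the supremum over $t\le T$. This gives
$$
X^2\le Cn^{2-2s}+C\sqrt T\,X^2 .
$$
Decrease $\tau$ so that $C\sqrt\tau\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) \emph{Existence.} Choose $K>2\|h\|_s$ and $T=\min(\tau,T_0)$. By \eqref{low},
$u_n$ converges in $C^0([0,T];L^2)$. By \eqref{high}, the limit $u$ is bounded in
$H^s$ and the convergence holds in $C^0([0,T];H^r)$ for all $r<s$. In particular
$u_n\to u$ uniformly and in $C^0([0,T];H^1)$, so that $B_{u_n}u_n\to B_uu$ in
$C^0([0,T];L^2)$. Since $r_n\to0$, the limit is a bounded solution.

(ii) \emph{Uniqueness.} Proposition~\ref{unif} holds with the same constants from
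any initial time $t_0$, and in either direction of time. Indeed, translating or
reversing time preserves the bounds on the coefficients, and reversal changes the
signs of both $A$ and $B$, so the same $V_m$ serve in Lemma~\ref{sep}.

Let $u$ be any bounded solution on an interval $[0,T]$, and take
$K>2\sup\|u\|_s$. By \eqref{low}, on the part of $[0,T]$ where $|t-t_0|\le\tau$,
$u$ is the limit of the approximations issued from $u(t_0)$. Two bounded
solutions admit a common $K$. If they have the same data, they therefore agree on
$[0,\tau]$, then on $[\tau,2\tau]$, and so on.

(iii) \emph{Continuity.} The same description of $u$, together with
\eqref{high}, shows that
$$
\|u(t)\|_s^2\le\|u(t_0)\|_s^2+C|t-t_0|^{1/2},\qquad |t-t_0|\le\tau .
$$
As $t\to t_0$, we thus have $u(t)\rightharpoonup u(t_0)$ in $H^s$ and
$\limsup\|u(t)\|_s\le\|u(t_0)\|_s$. In a Hilbert space this implies strong
convergence. Hence $u\in C^0([0,T];H^s)$.
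\end{proof}

\section{Handbook of Sobolev inequalities}\label{sec5}

This section proves \eqref{mult}--\eqref{prod}. The material is classical and
involves neither $A$ nor Assumption~\ref{ass}. See \cite[Chapter 8]{Ho} for
products and compositions, and \cite{KP} for commutators. We write
$\la\xi\ra=(1+|\xi|^2)^{1/2}$.

\begin{lem}[Products]\label{lprod}
If $\mu>\frac d2$, $\alpha\le\mu$, $\beta\le\mu$ and $\alpha+\beta\ge0$, then
$$
\|fg\|_{\alpha+\beta-\mu}\le C\|f\|_\alpha\|g\|_\beta .
$$
\end{lem}

\begin{proof}
The numbers $(r_1,r_2,r_3)=(\alpha,\beta,\mu-\alpha-\beta)$ have sum $\mu$, and
any two have a nonnegative sum. If $\xi_1+\xi_2+\xi_3=0$ and $\xi_k$ is the
shortest of the three vectors, the other two have lengths within a factor $2$ of
each other. Hence $\prod_j\la\xi_j\ra^{-r_j}\le C\la\xi_k\ra^{-\mu}$. With
$\phi_j=\la\xi\ra^{r_j}|\hat f_j|$ it follows that
$$
\Big|\int f_1f_2f_3\,dx\Big|\le
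C\sum_k\int_{\xi_1+\xi_2+\xi_3=0}\la\xi_k\ra^{-\mu}\prod_j\phi_j(\xi_j)
\le C\prod_j\|\phi_j\|_{L^2},
$$
because $\|\la\xi\ra^{-\mu}\phi_k\|_{L^1}\le C\|\phi_k\|_{L^2}$. Conclude by
duality.
\end{proof}

\begin{lem}[Smooth coefficients]\label{lsmooth}
Let $c$ be bounded on $\RR^d$ together with all its derivatives. Multiplication
by $c$ is bounded on every $H^r$, and $[\Lambda^r,c]$ maps $H^{r-1}$ to $L^2$
when $r\ge1$. The norms are controlled by finitely many of the
$\|\D^\alpha c\|_{L^\infty}$.
\end{lem}

\begin{proof}
The first assertion follows from Leibniz' rule, interpolation and duality. For
the second, let $\kappa$ be the convolution kernel of $\Lambda^r$, so that for
Schwartz functions $f$,
$$
[\Lambda^r,c]f(x)=\big\la\kappa(y),\,(c(x-y)-c(x))f(x-y)\big\ra .
$$
Fix an integer $k>r+d$ and insert Taylor's formula
$$
c(x-y)-c(x)=\sum_{0<|\alpha|<k}\frac{(-y)^\alpha}{\alpha!}\D^\alpha c(x)
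+\sum_{|\alpha|=k}y^\alpha c_\alpha(x,y),
$$
where the $c_\alpha$ are smooth with bounded derivatives. The Fourier transform
of $y^\alpha\kappa$ is $(i\D_\xi)^\alpha\la\xi\ra^r=O(\la\xi\ra^{r-|\alpha|})$.
So the first sum produces bounded functions times multipliers of order at most
$r-1$. When $|\alpha|=k$, this transform and all its derivatives are integrable,
so $y^\alpha\kappa\in L^1$. The second sum is therefore bounded on $L^2$ by
Young's inequality.
\end{proof}

\begin{lem}[Composition]\label{lcomp}
If $F$ is admissible and $\|a\|_s\le K$, then $\|F(t,x,a)-F(t,x,0)\|_s\le C$,
uniformly in $t$.
\end{lem}

\begin{proof}
Write $F^\flat=F(t,x,a)-F(t,x,0)$. The mean value theorem gives
$\|F^\flat\|_0\le C$. Suppose that $\|F^\flat\|_r\le C$ for every admissible $F$,
for some $r\in[0,s-1]$. We have
$$
\D_jF^\flat=(F_{x_j})^\flat+(F_u)^\flat\,\D_ja+F_u(t,x,0)\,\D_ja .
$$
Lemma~\ref{lprod} with $\alpha=\mu=s-1$, $\beta=r$, and Lemma~\ref{lsmooth} bound
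the right side in $H^r$. So the estimate passes from $r$ to $r+1$. It thus holds
for $r=1$, hence for all $r\in[0,1]$, and by finitely many further steps for
$r=s$.
\end{proof}

\begin{proof}[Proof of \eqref{mult}--\eqref{prod}]
Inequality \eqref{prod} is Lemma~\ref{lprod} with $\mu=s-1$, $\alpha=s-2$ and
$\beta=\frac12$.

By Lemma~\ref{lcomp}, $b=c+g$, where $c=F(t,x,0)$ is as in Lemma~\ref{lsmooth}
and $\|g\|_s\le C$. Sobolev's embedding gives $\|b\|_{W^{1,\infty}}\le C$.
Lemma~\ref{lprod} with $\alpha=\mu=s$ and with $\alpha=\mu=s-1$ shows that
multiplication by $g$ is bounded on $H^r$ for $|r|\le s$, and multiplication by
$\nabla g$ for $|r|\le s-1$. Together with Lemma~\ref{lsmooth}, this proves
\eqref{mult} and the bound for $bf$ when $|r|\le s$.

For $1\le r\le s$ we have
$$
|\la\xi\ra^r-\la\eta\ra^r|\le
C\big(\la\xi-\eta\ra\la\eta\ra^{r-1}+\la\xi-\eta\ra^r\big).
$$
If $f_1$ and $g_1$ have Fourier transforms $|\hat f|$ and $|\hat g|$, it follows
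that
$$
\|[\Lambda^r,g]f\|_0\le
C\|(\Lambda g_1)(\Lambda^{r-1}f_1)\|_0+C\|(\Lambda^rg_1)f_1\|_0
\le C\|g\|_s\|f\|_{r-1}.
$$
The last step is Lemma~\ref{lprod} with $\mu=s-1$ and $(\alpha,\beta)=(s-1,0)$ or
$(s-r,r-1)$. Adding the contribution of $c$ proves the inequality in \eqref{comm}
for all $r\in[1,s]$. In particular it holds for $r=1$ and $r=\frac32$. Therefore
$$
\big([\Lambda^{-1/2},b]\Lambda^{3/2}\big)^*
=[\Lambda^{3/2},b^*]\Lambda^{-1/2}-[\Lambda,b^*]
$$
is bounded on $L^2$, which is the case $r=-\frac12$.
\end{proof}

\end{document}
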